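\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Dimensions of irreps of Sklyanin algebras]{Irreducible representations of three-dimensional Sklyanin algebras by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walton's theorem on the dimensions of the irreducible representations of three-dimensional Sklyanin algebras. The argument works with the kernels of elements of degree one acting on a representation. It uses no Azumaya algebras, polynomial identities or fat points, and the only central element involved is the standard cubic.

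The same method shows that only one intermediate dimension is possible, in every characteristic other than 2 and 3.
\end{abstract}

\maketitle

\section{Introduction}

Berenstein, Jejjala and Leigh \cite{BJL} describe the vacua of marginally deformed $N=4$ super Yang--Mills theory by triples of matrices subject to three quadratic equations. One would like to know how large an irreducible triple can be. This is a question about representations of the following algebras.

\begin{definition}
Fix an algebraically closed field $k$ with $\operatorname{char}k\neq 2,3$, and scalars $a,b,c$ with $abc\neq0$ and $(3abc)^3\neq(a^3+b^3+c^3)^3$. The {\it three-dimensional Sklyanin algebra} with these parameters is
\[
S=k\langle x,y,z\rangle/(ayz+bzy+cx^2,\ azx+bxz+cy^2,\ axy+byx+cz^2),
\]
graded by placing $x,y,z$ in degree one.
\end{definition}

Artin, Tate and Van den Bergh attach to $S$ an elliptic curve $E$, a translation $\sigma$ of $E$, and a central element $g$ of degree three for which $S/gS$ is a twisted homogeneous coordinate ring $B$ of $E$; see \S2.2. Our purpose is to give an elementary proof of the following theorem of Walton \cite[Theorem 1.3]{Walton}. We abbreviate irreducible representation to {\it irrep}.

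\begin{theorem}\label{thm:main}
{\rm(Corollary \ref{cor:lower}, Theorems \ref{thm:free} and \ref{thm:torsion})}

\noindent (i) If $|\sigma|=\infty$, then every finite-dimensional irrep of $S$ is trivial.

\noindent (ii) Suppose that $|\sigma|=n<\infty$, and let $V$ be a nontrivial irrep of $S$.
\begin{enumerate}
\item[(a)] If $V$ is $g$-torsionfree, then $\dim V=n$ when $3\nmid n$, and $n/3\leq\dim V\leq n$ when $3\mid n$.
\item[(b)] If $V$ is $g$-torsion, then $V$ is a nontrivial irrep of $B$, and $\dim V=n$.
\end{enumerate}
\end{theorem}

The proof in \cite{Walton} passes from $V$ to a critical graded module and then applies the structure theory of \cite[\S7]{ATV2}. For $|\sigma|<\infty$, it uses that $S$ is finite over its center, that $S[g^{-1}]_0$ is Azumaya of known rank, and a comparison of PI degrees from \cite{LeBruyn}. Part (b) is obtained from the graded prime factors of $B$. The later treatments of De Laet and Le Bruyn \cite{DL}, De Laet \cite{DeLaet}, and Walton, Wang and Yakimov \cite{WWY} go further and classify the irreps for $|\sigma|<\infty$ in characteristic zero. They start from the description of the center in \cite{SmithTate}, together with either the classification of fat points in \cite{Artin} or the theory of Poisson orders.

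We use none of these results. The only theorem about $S$ that we quote is the one that introduces $E$, $\sigma$ and $g$, and for Theorem \ref{thm:main} we need the isomorphism $S/gS\cong B$ only in degrees at most three.

The idea is as follows. A nonzero element of $S_1$ is the equation of a line, which meets $E$ in three points $p,q,r$. Let $K(p,q,r)$ be its kernel on $V$, and write $\sigma^{-1}(p)=p+\tau$. Any other line through $p$ maps $K(p,q,r)$ into $K(p-2\tau,q+\tau,r+\tau)$, and there is a similar move at $q$. Lower bounds on $\dim V$ come from the usual proof that eigenvectors with distinct eigenvalues are independent. For the upper bound, we scale the two moves so that they commute, and a common eigenvector then yields a spanning set of $V$ with at most $n$ elements.

The method also sharpens part (a). In characteristic zero the next statement is due to De Laet \cite{DeLaet}, and there is a second proof in \cite{WWY}.

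\begin{prop} {\rm(Proposition \ref{prop:intermediate})}
If $|\sigma|=n$ is finite and divisible by $3$, then each nontrivial irrep of $S$ has dimension $n/3$ or $n$.
\end{prop}

As in \cite{Walton}, representations are given by matrices. For completeness, we show in \S5, by the same means, that $S$ has no infinite-dimensional simple modules when $|\sigma|<\infty$.

Several of our ingredients come from the theory of line modules. The move described above underlies the computation in \cite[\S6]{ATV2} of the kernel of a map from a line module onto a point module, and it is iterated in \cite{Musson}. Our vectors $v_{ij}$ are modeled on the basis of a line module over the four-dimensional Sklyanin algebra found by Levasseur and Smith \cite[5.6]{LS}. The closest precedent for our upper bound is Smith's work \cite{Smith} on that algebra, where fat points are obtained as cokernels of maps between line modules. Kernel vectors of a similar kind are the vacuum vectors of \cite{KZ}. What is added here is that, once the moves are carried out inside $V$ and made to commute, they prove all of Theorem \ref{thm:main}.

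\section{Background material}

In this section we fix terminology, recall the geometry of $S$, and deduce from it two lemmas on kernels.

\subsection{Representations}

A {\it representation} of $S$ is a finite-dimensional left $S$-module, and an {\it irrep} is a simple one. The {\it trivial} irrep is $S/S_{\geq1}$. In a nontrivial irrep, no nonzero vector is killed by $S_1$. By Schur's lemma, the central element $g$ acts on an irrep by a scalar. The irrep is {\it $g$-torsion} if this scalar is zero, and {\it $g$-torsionfree} otherwise.

\subsection{The elliptic curve}

We call the elements of $S_1$ {\it forms}, and regard them as linear forms on $\mathbb{P}^2$. Let $E\subset\mathbb{P}^2$ be the smooth cubic
\[
(a^3+b^3+c^3)xyz=abc(x^3+y^3+z^3),
\]
and put $\mc L=\mc O_E(1)$, so that $S_1=H^0(E,\mc L)$. We take the flex $[1:-1:0]$ as origin. Thus $[p]+[q]+[r]$ is the divisor of a form exactly when $p+q+r=0$. For an automorphism $\sigma$ of $E$, the {\it twisted homogeneous coordinate ring} $B=B(E,\mc L,\sigma)$ has graded pieces
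\[
B_m=H^0\bigl(E,\ \mc L\otimes\sigma^*\mc L\otimes\cdots\otimes(\sigma^{m-1})^*\mc L\bigr),
\]
and the product of $f\in B_m$ with $h\in B_{m'}$ is $f\otimes(\sigma^m)^*h$.

\begin{theorem}\label{thm:ATV}
\cite[\S1 and Theorem 6.8]{ATV1}, \cite[(10.17)]{AS}
There are a translation $\sigma$ of $E$ and a central regular element $g\in S_3$ such that the identity map of $S_1$ extends to a surjective homomorphism $S\to B(E,\mc L,\sigma)$ with kernel $gS$.
\end{theorem}

\noindent{\it Notation.} Define $\tau\in E$ by $\sigma^{-1}(u)=u+\tau$. Let $n=|\sigma|$ be the order of $\tau$, and let $s$ be the order of $3\tau$. Either both are infinite, or $s=n/\gcd(3,n)$.

\medskip

For $f\in S_m$, let $\overline f$ be the pullback by $\sigma^{1-m}$ of the image of $f$ in $B_m$. The $\overline f$ with $f\in S_m$ are then all the global sections of one line bundle on $E$, and
\begin{equation}\label{eq:product}
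\overline{h\ell}(u)=\overline h(u+\tau)\,\ell(u)\qquad(h\in S_{m-1},\ \ell\in S_1).
\end{equation}

\subsection{Kernels of forms}

Here $V$ is any left $S$-module. For $p\in E$, set
\[
W_p=\{\ell\in S_1:\ell(p)=0\},\qquad V_p=\{v\in V:W_pv=0\}.
\]
Note that $\dim W_p=2$, and that $W_p+W_q=S_1$ for $p\neq q$.

A {\it triple} is an ordered triple $D=(p,q,r)$ of points of $E$, not necessarily distinct, with $p+q+r=0$. We fix a form $\ell_D$ with divisor $[p]+[q]+[r]$ and put
\[
K(D)=\{v\in V:\ell_Dv=0\}.
\]
The group $\Z^2$ acts on triples, with $(i,j)$ sending $D$ to
\[
D_{ij}=(p,q,r)+i(-2\tau,\tau,\tau)+j(\tau,-2\tau,\tau).
\]
Vanishing of a section on a divisor is always meant with multiplicities.

\begin{lemma}\label{lem:divide}
Let $v\in K(D)$, where $D=(p,q,r)$. Suppose that $f\in S_m$ and that $\overline f$ vanishes on $[p]+[q]+[r]$. Then $fv=0$ if $m=2$, and $fv\in kgv$ if $m=3$.
\end{lemma}

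\begin{proof}
The section $\overline f/\ell_D$ has no poles. Since $S_{m-1}\to B_{m-1}$ is onto, this section is $\overline h(u+\tau)$ for some $h\in S_{m-1}$. By \eqref{eq:product}, $f-h\ell_D$ lies in $gS\cap S_m$, which is $0$ for $m=2$ and $kg$ for $m=3$.
\end{proof}

\begin{lemma}\label{lem:move}
For $D=(p,q,r)$, we have $W_pK(D)\subseteq K(D_{10})$ and $W_qK(D)\subseteq K(D_{01})$.
\end{lemma}

\begin{proof}
Let $\ell\in W_p$. The section $\ell_{D_{10}}(u+\tau)$ vanishes on $[q]+[r]$, so its product with $\ell(u)$ vanishes on $[p]+[q]+[r]$. By Lemma \ref{lem:divide}, $\ell_{D_{10}}\ell$ kills $K(D)$. The second inclusion is symmetric.
\end{proof}

\section{Dimensions of the irreducible representations}

We now prove Theorem \ref{thm:main}. Unless stated otherwise, $V$ is a nontrivial irrep of $S$. We first dispose of the case in which some $V_p$ is nonzero.

\begin{lemma}\label{lem:point}
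If $V_p\neq0$ for some $p\in E$, then $n$ is finite and $\dim V=n$.
\end{lemma}

\begin{proof}
Let $p\in E$ be arbitrary. For each triple $(p,q,r)$ with $q\neq p$, we have $V_p\subseteq K(p,q,r)$, so Lemma \ref{lem:move} gives
\[
S_1V_p=W_qV_p\subseteq K(p+\tau,q-2\tau,r+\tau).
\]
As $q$ varies, the forms defining these kernels span $W_{p+\tau}$. Hence $S_1V_p\subseteq V_{p+\tau}$. Moreover, a form $\ell$ with $\ell(p)\neq0$ is injective on $V_p$, because $S_1=W_p+k\ell$.

The sum of the spaces $V_p$ is direct. Otherwise, take a shortest relation $v_1+\dots+v_m=0$ with $0\neq v_i\in V_{p_i}$ and the $p_i$ distinct. Applying a form that vanishes at $p_1$ and at no other $p_i$ gives a shorter relation of the same kind.

Now fix $p$ with $V_p\neq0$. Then $V_{p+i\tau}\neq0$ for all $i\geq0$, so $n\leq\dim V$. Choose a form $\ell$ with no zero on the finite set $p+\Z\tau$, and an eigenvector $v\in V_p$ of $\ell^n$. Since $S_1\ell^iv=k\ell^{i+1}v$ for all $i\geq0$, the vectors $v,\ell v,\dots,\ell^{n-1}v$ span a nonzero submodule. Thus $\dim V\leq n$.
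\end{proof}

In the remaining case, lines take the place of points. Call a triple $D=(p,q,r)$ {\it separated} if $p-q\notin\Z\tau$. If $D$ is separated, then so is each $D_{ij}$.

\begin{lemma}\label{lem:lines}
Suppose that $V_p=0$ for all $p\in E$.
\begin{enumerate}
\item[(a)] There is a separated triple $D$ with $K(D)\neq0$.
\item[(b)] For each $p$, the kernels on $V$ of pairwise nonproportional nonzero forms in $W_p$ are linearly independent.
\item[(c)] If $D$ is separated and $0\neq w\in K(D)$, then $\dim S_mw\geq\min(m+1,s)$ for all $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $E$ is divisible and not cyclic, so there is a point $p$ with $3p\notin\Z\tau$. The determinant of the action on $V$ is a homogeneous polynomial of degree $\dim V$ on the plane $W_p$, so it has a nontrivial zero. That is, $K(p,q,r)\neq0$ for some $q,r$. Since $(p-q)+(p-r)=3p$, one of $(p,q,r)$ and $(p,r,q)$ is separated.

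(b) Suppose not. Among all $p$, take a shortest relation $v_1+\dots+v_m=0$ with $0\neq v_i\in K(p,q_i,r_i)$ and the divisors $[q_i]+[r_i]$ distinct. Apply $\ell=\ell_{(p,q_1,r_1)}$, which kills $v_1$. For $i>1$ we have $\ell v_i\neq0$, since otherwise two independent forms in $W_p$ would kill $v_i$. Also $\ell v_i\in K(p-2\tau,q_i+\tau,r_i+\tau)$ by Lemma \ref{lem:move}. This gives a shorter relation at the point $p-2\tau$, a contradiction.

(c) Write $D=(p,q,r)$. No $W_u$ kills a nonzero vector, so repeated use of Lemma \ref{lem:move} gives a nonzero vector in $S_mw\cap K(D_{i,m-i})$ for each $0\leq i\leq m$. The triple $D_{i,m-i}$ consists of $p+(m-3i)\tau$, a point of $q+\Z\tau$, and $r+m\tau$. Since $D$ is separated, the corresponding forms for $0\leq i<\min(m+1,s)$ are pairwise nonproportional elements of $W_{r+m\tau}$. Now apply (b).
\end{proof}

\begin{corollary}\label{cor:lower}
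Every nontrivial irrep $V$ satisfies $\dim V\geq s$. In particular, there is no nontrivial irrep when $|\sigma|=\infty$.
\end{corollary}

\begin{proof}
If some $V_p$ is nonzero, use Lemma \ref{lem:point}. Otherwise, use parts (a) and (c) of Lemma \ref{lem:lines} with $m$ large.
\end{proof}

For the upper bound, we make the two moves of Lemma \ref{lem:move} commute.

\begin{lemma}\label{lem:commute}
One can choose forms $\alpha_D\in W_p\setminus k\ell_D$ and $\beta_D\in W_q\setminus k\ell_D$, for all triples $D=(p,q,r)$, so that in every left $S$-module
\[
\beta_{D_{10}}\alpha_D\,v=\alpha_{D_{01}}\beta_D\,v\qquad\text{for all }v\in K(D).
\]
\end{lemma}

\begin{proof}
Fix a local parameter $t$ at the origin of $E$. Call $f\in S_m$ {\it monic at $r$} if the Laurent expansion in $t$ of the rational function $u\mapsto(\overline f/\overline{z^m})(r+u)$ has leading coefficient $1$. By \eqref{eq:product}, if $\ell$ is a form monic at $r$ and $\ell'$ is a form monic at $r+\tau$, then $\ell'\ell$ is monic at $r$.

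Take any $\alpha_D\in W_p\setminus k\ell_D$ and $\beta_D\in W_q\setminus k\ell_D$, and scale them to be monic at $r$. The divisor of $\alpha_D$ is $[p]$ plus two points different from $r$, since a form vanishing on $[p]+[r]$ is a multiple of $\ell_D$. Likewise, the divisor of $\beta_D$ is $[q]$ plus two points different from $r$.

Put $f=\beta_{D_{10}}\alpha_D$ and $f'=\alpha_{D_{01}}\beta_D$, and recall that
\[
D_{10}=(p-2\tau,q+\tau,r+\tau),\qquad D_{01}=(p+\tau,q-2\tau,r+\tau).
\]
By \eqref{eq:product}, each of $\overline f$ and $\overline{f'}$ has divisor $[p]+[q]$ plus four points different from $r$. So they vanish to the same order at $r$. Both $f$ and $f'$ are monic at $r$, so the leading terms at $r$ cancel in the difference. Hence $\overline{f-f'}$ vanishes on $[p]+[q]+[r]$, and Lemma \ref{lem:divide} applies.
\end{proof}

\noindent{\it Notation.} Given a left $S$-module and a separated triple $D$, let $\mc K$ be the external direct sum of the spaces $K(D')$, where $D'$ runs over the set $\{D_{ij}:i,j\in\Z\}$. Define operators $P$ and $Q$ on $\mc K$ by the maps
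\[
\alpha_{D'}:K(D')\to K(D'_{10})\qquad\text{and}\qquad\beta_{D'}:K(D')\to K(D'_{01}),
\]
respectively. Lemma \ref{lem:commute} says that $PQ=QP$. The first two points of each $D'$ are distinct, so
\begin{equation}\label{eq:basis}
\ell_{D'},\ \alpha_{D'},\ \beta_{D'}\quad\text{is a basis of }S_1.
\end{equation}

\begin{theorem}\label{thm:free}
Let $n<\infty$, and let $V$ be a $g$-torsionfree irrep of $S$. Then $n/\gcd(3,n)\leq\dim V\leq n$.
\end{theorem}

\begin{proof}
The first inequality is Corollary \ref{cor:lower}. For the second, we may assume by Lemma \ref{lem:point} that every $V_p$ is zero. Take a separated triple $D$ with $K(D)\neq0$, by Lemma \ref{lem:lines}(a). The space $\mc K$ is finite-dimensional because $n<\infty$. The operators $P$ and $Q$ permute its summands, and they are injective on each summand because every $V_p$ is zero. So they are invertible.

Since $D_{n,0}=D=D_{s,-s}$, the commuting operators $P^n$ and $P^sQ^{-s}$ preserve the summand $K(D)$. Let $v\in K(D)$ be a common eigenvector. For $i,j\in\Z$, regard $v_{ij}=P^iQ^jv\in K(D_{ij})$ as a vector of $V$. By the choice of $v$ and by \eqref{eq:basis},
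\[
kv_{i+s,j-s}=kv_{ij},\qquad kv_{i+n,j}=kv_{ij},\qquad S_1v_{ij}=kv_{i+1,j}+kv_{i,j+1}.
\]
The subspaces $U_m=\sum_{i+j=m}kv_{ij}$ of $V$ therefore satisfy
\[
\dim U_m\leq s,\qquad U_{m+n}=U_m,\qquad S_1U_m\subseteq U_{m+1}.
\]
Their sum is a nonzero submodule, so it is $V$. Finally, $g\in S_3$ acts by a nonzero scalar, whence
\[
U_m=gU_m\subseteq U_{m+3}\subseteq\cdots\subseteq U_{m+3n}=U_m.
\]
Thus $U_m$ depends only on $m$ modulo $\gcd(3,n)$, and $\dim V\leq\gcd(3,n)\,s=n$.
\end{proof}

\begin{theorem}\label{thm:torsion}
A nontrivial $g$-torsion irrep $V$ of $S$ is a nontrivial irrep of $B$, and $\dim V=n$.
\end{theorem}

\begin{proof}
The first assertion holds because $B\cong S/gS$. For the second, it suffices by Lemma \ref{lem:point} to show that some $V_p$ is nonzero. Suppose not, and take $0\neq v\in K(p,q,r)$, by Lemma \ref{lem:lines}(a). Since no $W_u$ kills a nonzero vector, we can choose in turn $\ell_1\in W_p$, $\ell_2\in W_{q+\tau}$ and $\ell_3\in W_{r+2\tau}$ with $\ell_3\ell_2\ell_1v\neq0$. But the section
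\[
\overline{\ell_3\ell_2\ell_1}(u)=\ell_3(u+2\tau)\,\ell_2(u+\tau)\,\ell_1(u)
\]
vanishes on $[p]+[q]+[r]$. Lemma \ref{lem:divide} gives $\ell_3\ell_2\ell_1v\in kgv=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Intermediate dimensions}

Walton \cite[\S4]{Walton} exhibits irreps of dimension $2$ for a Sklyanin algebra with $n=6$, so the lower bound in Theorem \ref{thm:free} can be attained. We show that nothing lies strictly between the two bounds. As in \cite{DeLaet}, the two cases are distinguished by rescaling the generators by a cube root of unity.

\begin{prop}\label{prop:intermediate}
Let $n$ be finite and divisible by $3$. Then a nontrivial irrep $V$ of $S$ has dimension $n/3$ or $n$.
\end{prop}

\begin{proof}
Here $n=3s$. By Lemma \ref{lem:point} and Theorem \ref{thm:torsion}, we may assume that every $V_p$ is zero and that $V$ is $g$-torsionfree. Keep the notation from the proof of Theorem \ref{thm:free}. Let $\omega$ be a primitive cube root of unity, and let $V^{(j)}$ be $V$ with the action of $S_1$ multiplied by $\omega^j$.

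Suppose that $V\not\cong V^{(1)}$. Then $V^{(0)},V^{(1)},V^{(2)}$ are pairwise nonisomorphic irreps. The external direct sum $U_0\oplus U_1\oplus U_2$ is an $S$-module in which $S_1$ permutes the summands cyclically. It maps onto each $V^{(j)}$, by $(u_0,u_1,u_2)\mapsto u_0+\omega^ju_1+\omega^{2j}u_2$. Hence $3\dim V\leq3s$, and so $\dim V=s$ by Corollary \ref{cor:lower}.

Otherwise, there is a $T\in GL(V)$ with $T\ell=\omega\ell T$ for all $\ell\in S_1$. It preserves $K(D)$, so it has an eigenvector $w\in K(D)$, with eigenvalue $\lambda\neq0$. Then $T$ acts on $S_mw$ by $\omega^m\lambda$, and the sum $S_sw+S_{s+1}w+S_{s+2}w$ is direct. Lemma \ref{lem:lines}(c) gives $\dim V\geq3s$, and so $\dim V=n$ by Theorem \ref{thm:free}.
\end{proof}

\section{Further results}

We close by checking that Theorem \ref{thm:main}(ii) holds for all simple modules, with no assumption on their dimension. This is a known consequence of \cite[Theorem 7.1]{ATV2}, but Lemma \ref{lem:commute} gives it directly. We follow the plan of \cite{Smith}, which is to verify a polynomial identity on line modules.

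\begin{prop}
If $n<\infty$, then $S$ satisfies a polynomial identity, and every simple $S$-module is finite-dimensional.
\end{prop}

\begin{proof}
Let $D$ be a separated triple, and form $P$ and $Q$ for the module $S/S\ell_D$. Let $v\in K(D)$ be the class of $1$, and put $v_{ij}=P^iQ^jv$ for $i,j\geq0$. Expanding $\ell\in S_1$ in the basis \eqref{eq:basis} for $D_{ij}$ gives
\[
\ell v_{ij}=\lambda_{ij}(\ell)\,v_{i+1,j}+\mu_{ij}(\ell)\,v_{i,j+1},
\]
where the linear functionals $\lambda_{ij},\mu_{ij}$ depend only on $i$ and $j$ modulo $n$. The same formula, with $X^iY^j$ in place of $v_{ij}$, defines an action of the free algebra $k\langle x,y,z\rangle$ on $k[X,Y]$, and $X^iY^j\mapsto v_{ij}$ is a module map. This action is linear over $k[X^n,Y^n]$, over which $k[X,Y]$ is free of rank $n^2$. By the Amitsur--Levitzki theorem, every value on $S$ of the standard polynomial of degree $2n^2$ therefore kills $v$. So these values lie in the graded left ideal $J=\bigcap_DS\ell_D$, where $D$ runs over all separated triples.

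Suppose that $J\neq0$, and let $f\in J$ be nonzero and homogeneous of least degree. Every point of $E$ occurs in a separated triple, so $\overline f=0$ and $f=gf'$ with $f'$ homogeneous. For each separated $D$, write $gf'=h\ell_D$ with $h$ homogeneous. Then $\overline h=0$ by \eqref{eq:product}, so $h\in gS$. As $g$ is regular, $f'\in S\ell_D$. Thus $f'\in J$, contrary to the choice of $f$.

Hence $S$ satisfies the standard identity of degree $2n^2$. The last assertion follows because simple modules over a finitely generated PI algebra over a field are finite-dimensional \cite[13.10.3]{MR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin. Geometry of quantum planes. In {\em Azumaya algebras, actions, and modules}, Contemp. Math. 124, pages 1--15. Amer. Math. Soc., 1992.

\bibitem{AS}
M.~Artin and W.~F. Schelter. Graded algebras of global dimension 3. {\em Adv. in Math.}, 66:171--216, 1987.

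\bibitem{ATV1}
M.~Artin, J.~Tate, and M.~Van~den Bergh. Some algebras associated to automorphisms of elliptic curves. In {\em The Grothendieck Festschrift, Vol.~I}, Progr. Math. 86, pages 33--85. Birkh\"auser, 1990.

\bibitem{ATV2}
M.~Artin, J.~Tate, and M.~Van~den Bergh. Modules over regular algebras of dimension 3. {\em Invent. Math.}, 106:335--388, 1991.

\bibitem{BJL}
D.~Berenstein, V.~Jejjala, and R.~G. Leigh. Marginal and relevant deformations of $N=4$ field theories and non-commutative moduli spaces of vacua. {\em Nuclear Phys. B}, 589:196--248, 2000.

\bibitem{DeLaet}
K.~De~Laet. The irreducible representations of 3-dimensional Sklyanin algebras. arXiv:1707.03813.

\bibitem{DL}
K.~De~Laet and L.~Le~Bruyn. The geometry of representations of 3-dimensional Sklyanin algebras. {\em Algebr. Represent. Theory}, 18:761--776, 2015.

\bibitem{KZ}
I.~Krichever and A.~Zabrodin. Spin generalization of the Ruijsenaars--Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra. arXiv:hep-th/9505039.

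\bibitem{LeBruyn}
L.~Le~Bruyn. Central singularities of quantum spaces. {\em J. Algebra}, 177:142--153, 1995.

\bibitem{LS}
T.~Levasseur and S.~P. Smith. Modules over the 4-dimensional Sklyanin algebra. {\em Bull. Soc. Math. France}, 121:35--90, 1993.

\bibitem{MR}
J.~C. McConnell and J.~C. Robson. {\em Noncommutative Noetherian rings}. Grad. Stud. Math. 30. Amer. Math. Soc., revised edition, 2001.

\bibitem{Musson}
I.~M. Musson. Faithful cyclic modules for enveloping algebras and Sklyanin algebras. arXiv:math/0510262.

\bibitem{Smith}
S.~P. Smith. Simple modules over the 4-dimensional Sklyanin algebras at points of finite order. arXiv:1802.06023.

\bibitem{SmithTate}
S.~P. Smith and J.~Tate. The center of the 3-dimensional and 4-dimensional Sklyanin algebras. {\em K-Theory}, 8:19--63, 1994.

\bibitem{Walton}
C.~Walton. Representation theory of three-dimensional Sklyanin algebras. {\em Nuclear Phys. B}, 860:167--185, 2012. arXiv:1107.2953.

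\bibitem{WWY}
C.~Walton, X.~Wang, and M.~Yakimov. Poisson geometry of PI 3-dimensional Sklyanin algebras. {\em Proc. Lond. Math. Soc. (3)}, 118:1471--1500, 2019.

\end{thebibliography}

\end{document}
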